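\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\renewcommand\d{{\rm d}}
\renewcommand\o{{\rm o}}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{The exact range of asymptotic normality\\ for Poisson models of overlapping spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The radius distribution of a stationary Boolean model with spherical grains in $\R^d$ can be estimated from weighted contact distances and radii. Hug, Last, Pawlas and Weil proved that these estimators are asymptotically normal if the radius has a finite $2d$-th moment and the weight function satisfies $\int(1+t^d)f(t)\,\d t<\infty$. We reduce the moment assumption to a finite $d$-th moment, without which the model covers all of space. For every gauge body, we replace the assumption on $f$ by an explicit condition which is necessary and sufficient. If it holds, the estimated distribution function even satisfies a functional central limit theorem. If it fails, the normalized error tends to infinity in probability. For the numerator of the estimator, the $2d$-th moment is shown to be necessary.
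\end{abstract}

\section{Introduction}

Let $\Psi$ be a Poisson process on $\R^d\times\R^+$, where $d\ge2$ and $\R^+:=[0,\infty)$, with intensity measure $\Lambda(\d(y,r))=\gamma\,\d y\,\G(\d r)$. Here $0<\gamma<\infty$ and $\G$ is a probability measure. A point $z=(y,r)$ is identified with the closed ball $B(y,r)$ and called a grain. The union $Z$ of all grains of $\Psi$ is the Boolean model. With $R$ a random variable of law $\G$, our standing moment assumption is
\begin{equation}\label{Rd}
0<\BE R^d<\infty .
\end{equation}
If $\BE R^d=\infty$, then $Z=\R^d$ almost surely and nothing can be estimated.

Nonparametric estimators of $\G$ were studied in \cite[Chapter 5.6]{Hall}, \cite{Mol90} and \cite{HW00}. This paper concerns the family introduced by Hug, Last, Pawlas and Weil \cite{HLPW}, which we now recall.

Fix a compact convex gauge body $B\subset\R^d$ with $\o\in B$ and $k:=\dim B\ge1$. If $k<d$, we assume that $\G(\{0\})=0$ and consider only positive radii. Put $d_B(x,A):=\inf\{t\ge0:(x+tB)\cap A\neq\emptyset\}$ and $T_x:=d_B(x,Z)$. Let $B^d$ be the unit ball, let $|\cdot|$ denote volume, and put $B_{t,r}:=tB+rB^d$. The empty space function $F_B$ is the distribution function of $T_\o$. It satisfies
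\[
\bar F_B(t):=1-F_B(t)=\e^{-L(t)},\qquad L(t):=\gamma\,\BE|B_{t,R}|.
\]
By Steiner's formula, $L$ is a polynomial of degree $k$ with positive coefficients. Since $L$ is continuous and unbounded, a given point $x\notin Z$ almost surely has a unique nearest grain. We call its radius $R_x$.

Let $f:(0,\infty)\to\R^+$ be a measurable weight function. As in \cite{HLPW}, we always assume that
\begin{equation}\label{beta}
0<\beta:=\int_0^\infty f(t)\bar F_B(t)\,\d t<\infty .
\end{equation}
Put $h_B(t,r):=\frac{\partial}{\partial t}|B_{t,r}|$. Let $g(t,r):=f(t)/h_B(t,r)$ for $0<t<\infty$, and $g(t,r):=0$ for $t\in\{0,\infty\}$. For Borel sets $W\subset\R^d$ and $C\subset\R^+$ define
\[
\xi(x):=g(T_x,R_x),\qquad \eta_W(C):=\int_W\I\{R_x\in C\}\,\xi(x)\,\d x .
\]
Then $\BE\eta_W(C)=\gamma\beta|W|\G(C)$, which leads to the estimator
\[
\widehat\G_n(C):=\frac{\eta_{W_n}(C)}{\eta_{W_n}(\R^+)}\qquad(0/0:=0).
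\]
Our windows $W_n$ are arbitrary bounded Borel sets such that
\begin{equation}\label{windows}
|W_n|\to\infty\quad\text{and}\quad |W_n\cap(W_n-u)|/|W_n|\to1\quad\text{for all }u\in\R^d .
\end{equation}
This includes convex bodies whose inradius tends to infinity.

The main results of \cite{HLPW} (Theorems 3.1 and 3.2 there) are central limit theorems for $\eta_{W_n}(C)$ and $\widehat\G_n(C)$ under the assumptions
\begin{equation}\label{old}
W_n=[-n,n)^d,\qquad \BE R^{2d}<\infty,\qquad \int_0^\infty(1+t^d)f(t)\,\d t<\infty .
\end{equation}
We show that the behaviour of $\widehat\G_n$ is decided by the single condition
\begin{equation}\label{A}
\int_0^\infty\Bigl(\int_0^tf(s)\,\d s\Bigr)^2\,
\frac{\BE(1+t^kR)^{k-d}}{(1+t)^{k(k-1)}}\;F_B(\d t)<\infty .
\end{equation}
If \eqref{A} holds, then $\sqrt{|W_n|}\,(\widehat\G_n(C)-\G(C))$ is asymptotically normal, and the estimated distribution function satisfies a functional central limit theorem (Theorem \ref{clt}). If \eqref{A} fails and $0<\G(C)<1$, then $\sqrt{|W_n|}\,|\widehat\G_n(C)-\G(C)|\to\infty$ in probability (Theorem \ref{nec}). Condition \eqref{A} holds whenever $\int f\bar F_B^{1/2}\,\d t<\infty$, so $f$ may grow rapidly, but it does not follow from \eqref{beta}. For non-degenerate $\G$, the numerators $\eta_{W_n}(C)$ are asymptotically normal for all $C$ if and only if both \eqref{A} and $\BE R^{2d}<\infty$ hold (Theorems \ref{num} and \ref{numnec}). Throughout, asymptotic normality refers to the normalization by $\sqrt{|W_n|}$.

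Central limit theorems for additive functionals of Boolean models are proved in \cite{HM99,HLS}. For weighted averages of Poisson avoidance functionals see \cite{dB}, and for functional limit theorems in a related estimation problem for Laguerre tessellations see \cite{BGH}. The general results on stabilization and second order Poincar\'e inequalities in \cite{Pen,LPS,Tra} work with moments of order greater than two, whereas \eqref{A} is a second moment condition. If $\BE R^{2d}=\infty$, then $Z$ is long-range dependent and its empirical volume fraction can have a stable limit \cite{BDS}. This effect cancels in the ratio $\widehat\G_n$. A trace of the cancellation is already visible in the variance formula of \cite[Remark 3.3]{HLPW}.

Section \ref{sec:second} contains the geometric estimates and the variance asymptotics. The limit theorems are proved in Section \ref{sec:normal} and their converses in Section \ref{sec:nec}. In Section \ref{sec:planar} we evaluate \eqref{A} in the plane.

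\section{Second order properties}\label{sec:second}

Unless stated otherwise, the constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $d,B,\gamma,\G$. In particular they do not depend on $f$, and we will also apply the estimates to truncations of $f$. We write $x=(x',x'')\in\R^k\times\R^{d-k}$, with coordinates chosen so that $B\subset\R^k\times\{\o\}$. If $k=d$, everything involving $x''$ is to be omitted. Let $B^*:=-B$ and fix $c_B$ with $B\subset c_BB^d$.

Define $t_j$ by $L(t_j)=L(0)+j$, and put $I_j:=(t_{j-1},t_j]$ for $j\ge1$. Then
\[
t_j\asymp j^{1/k},\qquad t_j-t_{j-1}\asymp\eps_j:=j^{1/k-1}.
\]
Let
\[
a_j:=\int_{I_j}f(t)\,\d t,\qquad p_j(r):=j^{1-k}(1+jr)^{k-d},\qquad p_j:=\BE p_j(R),
\]
\[
b_j:=a_j\e^{-j/2}\sqrt{p_j},\qquad S_J:=\sum_{j\le J}b_j^2,\qquad S:=\sum_{j\ge1}b_j^2 .
\]
We have $j^{1-d}\lesssim p_j\le1$, and $p_j\le p_i\le(1+j-i)^{d-1}p_j$ for $i\le j$. With $\pi_{ij}:=\e^{-(i+j)/2-|i-j|/8}$, it follows that
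\begin{equation}\label{schur}
a_ia_j\pi_{ij}p_j\lesssim b_ib_j\e^{-|i-j|/9},\qquad \sum_{i,j\ge1}a_ia_j\pi_{ij}p_j\lesssim S .
\end{equation}

\begin{lemma}\label{discrete}
Condition \eqref{A} is equivalent to $S<\infty$.
\end{lemma}

\begin{proof}
On $I_j$ the fraction in \eqref{A} is of order $p_j$, and $F_B(I_j)\asymp\e^{-j}$. The interval $I_{j+1}$ therefore contributes at least a constant multiple of $b_j^2$. Conversely, the integral is at most a constant multiple of
\[
\sum_j\e^{-j}p_j\Bigl(\sum_{i\le j}a_i\Bigr)^2\le\sum_j\Bigl(\sum_{i\le j}b_i\e^{-(j-i)/2}\Bigr)^2\lesssim S .\qedhere
\]
\end{proof}

For $z=(y,r)$ write $d(x,z):=d_B(x,B(y,r))$, and let
\[
H(x,t):=\{z:d(x,z)\le t\}=\{(y,r):y\in x+B_{t,r}\}.
\]
Then
\[
\bar F^{(2)}(u;s,t):=\BP(T_\o>s,\,T_u>t)=\exp\{-\Lambda(H(\o,s)\cup H(u,t))\}.
\]
The next lemma shows that an empty copy of $t_jB$ can typically be moved within the box
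\[
Q_j:=[-\eps_j,\eps_j]^k\times[-1/j,1/j]^{d-k},\qquad |Q_j|=2^dj^{1-d},
\]
but not much further. Let $\|\cdot\|_j$ be the norm with unit ball $Q_j$.

\begin{lemma}\label{holes}
{\rm(i)} For $j\ge1$ we have $\Lambda\bigl(H(\o,t_j)\setminus\bigcap_{x\in Q_j}H(x,t_j)\bigr)\lesssim1$. In particular, $\bar F^{(2)}(u;s,t)\gtrsim\e^{-j}$ for $u\in Q_j$ and $s,t\in I_j$.

{\rm(ii)} There is $c\in(0,1/8]$ such that, with $\omega_j(u):=\exp\{-c\min(\|u\|_j,j)\}$,
\[
\bar F^{(2)}(u;s,t)\lesssim\pi_{ij}\min\{\omega_i(u),\omega_j(u)\},\qquad u\in\R^d,\ s\in I_i,\ t\in I_j .
\]
\end{lemma}

\begin{proof}
(i) The set $\bigcap_{x\in Q_j}(x+B_{t_j,r})$ arises from $B_{t_j,r}$ by $d$ successive erosions with segments parallel to the axes. Each erosion removes at most the length of the segment times the $(d-1)$-volume of the projection of $B_{t_j,r}$ along that axis. Up to a constant, this product is at most $\eps_j(j^{1/k}+r)^{k-1}r^{d-k}$ for the first $k$ axes, and at most $j^{-1}(j^{1/k}+r)^kr^{d-k-1}$ for the others. Both are bounded by $(1+r)^{d-1}$, which is $\G$-integrable. For $u\in Q_j$ we deduce that $\Lambda(H(\o,t_j)\cup H(u,t_j))\le j+O(1)$.

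(ii) By symmetry we may assume $s\le t$, so that $i\le j$. Fix a compact interval in $(0,\infty)$ of positive $\G$-measure. For $r$ in this interval, $K:=B_{s,r}$ has volume $|K|\gtrsim i$, and its chords have $\|\cdot\|_i$-length $O(i)$. Integration over the chords parallel to $u$ gives
\[
|(K+u)\setminus K|\gtrsim|K|\min(\|u\|_i/i,1)\gtrsim\min(\|u\|_i,i).
\]
Hence, for some $c\in(0,1/8]$, the number $\Lambda(H(\o,s)\cup H(u,t))$ is at least $i-1+4c\min(\|u\|_i,i)$. It is also at least $j-1$. Averaging these bounds with weights $1/4$ and $3/4$ gives the lower bound
\[
\frac{i+j}2+\frac{j-i}4-1+c\min(\|u\|_i,i).
\]
Since $\|u\|_i\le\|u\|_j\le(j/i)\|u\|_i$, we have $\omega_j\le\omega_i$ and
\[
\min(\|u\|_i,i)\ge\frac ij\min(\|u\|_j,j)\ge\min(\|u\|_j,j)-(j-i).
\]
The assertion follows.
\end{proof}

We will often use that
\begin{equation}\label{omega}
\omega_j(u)\le\e^{-c\|u\|_j}+\e^{-cj},\qquad \int_U\omega_j(u)\,\d u\lesssim j^{1-d}+\e^{-cj}|U|
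\end{equation}
for all Borel sets $U\subset\R^d$.

Next we decompose Lebesgue measure along the level sets of $d_B(\cdot,rB^d)$. For $t>0$ and $\varrho\ge0$ let $K(t,\varrho):=tB^*+\varrho B^k\subset\R^k$. On $\partial K(t,\varrho)$ consider the measure
\[
\lambda_{t,\varrho}(\d x'):=h(B^*,\nu(x'))\,\mathcal H^{k-1}(\d x').
\]
Here $h(B^*,\cdot)$ is the support function of $B^*$, and $\nu(x')$ is the outer unit normal, which is unique for almost all $x'$. The total mass of $\lambda_{t,\varrho}$ is $\frac\partial{\partial t}\mathcal H^k(K(t,\varrho))$, which is non-decreasing in $\varrho$ by Steiner's formula. With $\varrho(x''):=(r^2-\|x''\|^2)^{1/2}$, define the probability measure
\[
\mu_{t,r}(\d x):=h_B(t,r)^{-1}\,\I\{\|x''\|\le r\}\,\lambda_{t,\varrho(x'')}(\d x')\,\d x'' .
\]
For $\|x''\|\le r$ we have $d_B(x,rB^d)=d_B(x',\varrho(x'')B^k)$, and otherwise $d_B(x,rB^d)=\infty$. The function $d_B(\cdot,\varrho B^k)$ is convex and has sublevel sets $K(t,\varrho)$. Where it is positive and finite, its gradient is almost everywhere $\nu/h(B^*,\nu)$. The coarea formula therefore gives, for measurable $\psi\ge0$,
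\begin{equation}\label{coarea}
\int\psi(x)\I\{0<d_B(x,rB^d)<\infty\}\,\d x=\int_0^\infty h_B(t,r)\int\psi\,\d\mu_{t,r}\,\d t ,
\end{equation}
and $d_B(\cdot,rB^d)=t$ holds $\mu_{t,r}$-almost everywhere. This is a form of the Steiner formula in \cite[Theorem 2.1]{HLW}.

\begin{lemma}\label{levels}
{\rm(i)} For $t\in I_j$ and $x_0\in\R^d$ we have $\int\omega_j(x-x_0)\,\mu_{t,r}(\d x)\lesssim p_j(r)+\e^{-cj}$.

{\rm(ii)} Let $j\ge2$, $r\le\rho$ and $m:=\int_{I_j}f(t)\mu_{t,r}\,\d t$. Then, with a constant which also depends on $\rho$,
\[
(m\otimes m)\{(x_1,x_2):x_2-x_1\in Q_j\}\gtrsim a_j^2p_j(r).
\]

{\rm(iii)} Let $P\in\partial B^*$ have a law proportional to $\lambda_{1,0}$, and let $Y$ be independent of $P$ and uniform in $rB^{d-k}$. For fixed $r$ and $t\to\infty$, the total variation distance between $\mu_{t,r}$ and the law of $(tP+\varrho(Y)\nu(P),Y)$ tends to zero.
\end{lemma}

\begin{proof}
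(i) The case $j=1$ is trivial, so let $j\ge2$. The part of a convex surface inside a cube has at most the surface area of the cube, and $h_B(t,r)\gtrsim t^{k-1}r^{d-k}$. Hence, for all $x$,
\[
\mu_{t,r}(x+Q_j)\lesssim\frac{\eps_j^{k-1}\min(r,1/j)^{d-k}}{t^{k-1}r^{d-k}}\lesssim p_j(r).
\]
Now tile $\R^d$ by translates of $Q_j$ and use the first inequality in \eqref{omega}.

(ii) Under $\mu_{t,r}$ the density of $x''$ is non-increasing in $\|x''\|$. Thus $m\{\|x''\|\le r/2\}\ge2^{k-d}a_j$. Split $(r/2)B^{d-k}$ into $O((1+jr)^{d-k})$ pieces of diameter at most $1/j$. On one piece, $\varrho(x'')$ exceeds its infimum $\varrho_0$ by at most $1/j\le\eps_j$. For $x''$ in this piece and $t\in I_j$, the surface $\partial K(t,\varrho(x''))$ therefore lies within distance $O(\eps_j)$ of $\partial K(t_{j-1},\varrho_0)$.

The latter surface is the image of the boundary of a cube of side $O(j\eps_j)$ under the nearest point map, which is $1$-Lipschitz. So its $O(\eps_j)$-neighbourhood is covered by $O(j^{k-1})$ cubes of side $\eps_j$. Altogether we obtain $O(1/p_j(r))$ disjoint sets $E_l$ with $E_l-E_l\subset Q_j$ and $\sum_lm(E_l)\ge2^{k-d}a_j$. The Cauchy--Schwarz inequality gives $\sum_lm(E_l)^2\gtrsim a_j^2p_j(r)$.

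(iii) On regular boundary points $x'$ of $B^*$, the map $tx'\mapsto tx'+\varrho\nu(x')$ preserves normals and is inverted by the nearest point map of $tB^*$. Hence $\lambda_{t,\varrho}$ dominates $t^{k-1}$ times the image of $\lambda_{1,0}$ under $x'\mapsto tx'+\varrho\nu(x')$. Consequently $\mu_{t,r}$ dominates the stated law multiplied by
\[
k\,\mathcal H^k(B)\,\mathcal H^{d-k}(B^{d-k})\,t^{k-1}r^{d-k}/h_B(t,r).
\]
The numerator is the leading term of the polynomial $h_B(\cdot,r)$, so this factor tends to $1$.
\end{proof}

We now introduce the Poisson calculus. For a function $X$ of $\Psi$, let $D_zX:=X(\Psi\cup\{z\})-X(\Psi)$. For a random field $u(z)=u(z,\Psi)$ with $\BE\int|u|\,\d\Lambda<\infty$, the Kabanov--Skorohod integral is
\[
\delta(u):=\sum_{z\in\Psi}u(z,\Psi\setminus\{z\})-\int u(z,\Psi)\,\Lambda(\d z).
\]
Mecke's formula gives, for bounded $X$,
\begin{equation}\label{dual}
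\BE X\delta(u)=\BE\int u(z)D_zX\,\Lambda(\d z).
\end{equation}
Apply this to $X=\max(-m,\min(\delta(u),m))$ and let $m\to\infty$. Monotone convergence on the left and dominated convergence on the right show that
\begin{equation}\label{iso}
\BE\delta(u)^2=\BE\int u(z)D_z\delta(u)\,\Lambda(\d z),
\end{equation}
provided the right-hand side converges absolutely.

By a {\em kernel} we mean a measurable function $v(x,z)=v(x,z,\Psi)$ which is invariant under joint translations of $x$, $z$ and $\Psi$. We put $v_W(z):=\int_Wv(x,z)\,\d x$, $v(z):=v_{\R^d}(z)$ and $z_r:=(\o,r)$. For two kernels let
\[
[v,\zeta]:=\BE\int v(\o,z)\zeta(z)\,\Lambda(\d z)=\gamma\int\BE\,v(z_r)\zeta(z_r)\,\G(\d r).
\]
This is defined if both kernels are non-negative or if $[|v|,|\zeta|]<\infty$. The second equality follows from stationarity, and so does
\begin{equation}\label{bracket}
\BE\int|v_W(z)\zeta_W(z)|\,\Lambda(\d z)\le|W|\,[|v|,|\zeta|].
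\end{equation}

\begin{lemma}\label{ergodic}
We have $\eta_{W_n}(\R^+)/|W_n|\to\gamma\beta$ in $L^1$. If $[|v|,|\zeta|]<\infty$, then $|W_n|^{-1}\int v_{W_n}\zeta_{W_n}\,\d\Lambda\to[v,\zeta]$ in $L^1$.
\end{lemma}

\begin{proof}
The average over $W_n$ of the translates of an integrable function of $\Psi$ converges in $L^1$ to its mean. Indeed, for a bounded function of the grains centred in a bounded set, the average has variance $O(1/|W_n|)$, and such functions are dense in $L^1$. This proves the first claim.

For the second, put $\Gamma(x_1,x_2):=\int v(x_1,z)\zeta(x_2,z)\,\Lambda(\d z)$. The integral in question is $\int_{W_n}\int_{W_n}\Gamma\,\d x_2\,\d x_1$. Extending the inner integration to $\R^d$ causes an $L^1$-error of at most
\[
\int\BE|\Gamma(\o,u)|\;|W_n\setminus(W_n-u)|\,\d u=o(|W_n|),
\]
by \eqref{windows} and dominated convergence. The first paragraph then applies.
\end{proof}

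The basic kernels are
\begin{align*}
w(x,z)&:=g(d(x,z),r)\,\I\{d(x,z)<T_x\},\\
q^C(x,z)&:=\I\{d(x,z)<T_x\}\Bigl(\I\{R_x\in C\}\xi(x)+\gamma\,\G(C)\int_{d(x,z)}^{T_x}f(t)\,\d t\Bigr).
\end{align*}
Thus $w(z)$ is the total weight that the grain $z$ receives when it is added to $\Psi$. By \eqref{coarea},
\begin{equation}\label{wz}
w(z_r)=\int_0^\infty f(s)\int\I\{T_x>s\}\,\mu_{s,r}(\d x)\,\d s .
\end{equation}
For bounded measurable $\varphi:\R^+\to\R$, write $\G(\varphi)$ and $\eta_W(\varphi)$ for the integrals of $\varphi$, and $\varphi w$ for the kernel $\varphi(r)w(x,z)$. For bounded $W$, another application of \eqref{coarea} gives
\begin{equation}\label{M}
M_W(\varphi):=\delta(\varphi w_W)=\eta_W(\varphi)-\gamma\,\G(\varphi)\int_W\int_0^{T_x}f(t)\,\d t\,\d x .
\end{equation}
We abbreviate $M_W(C):=M_W(\I_C)$. Almost everywhere, $D_zM_W(\varphi)=\Delta^\varphi_W(z)$, where
\begin{equation}\label{Delta}
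\Delta^\varphi(x,z):=\varphi(r)w(x,z)-\I\{d(x,z)<T_x\}\Bigl(\varphi(R_x)\xi(x)-\gamma\,\G(\varphi)\int_{d(x,z)}^{T_x}f(t)\,\d t\Bigr).
\end{equation}
The last term in \eqref{M} vanishes if $\G(\varphi)=0$. Hence, on the event $\{\eta_{W_n}(\R^+)>0\}$,
\begin{equation}\label{ratio}
\sqrt{|W_n|}\bigl(\widehat\G_n(C)-\G(C)\bigr)=\frac{|W_n|}{\eta_{W_n}(\R^+)}\cdot\frac{M_{W_n}(\I_C-\G(C))}{\sqrt{|W_n|}} .
\end{equation}

We also need the following inequality, valid for measurable $\psi\ge0$:
\begin{equation}\label{mecke}
\BE\,\I\{T_{x_1}>s,\,R_{x_2}\in C\}\,\xi(x_2)\psi(T_{x_2})\le\gamma\,\G(C)\int_0^\infty f(t)\psi(t)\bar F^{(2)}(x_2-x_1;s,t)\,\d t .
\end{equation}
To obtain it, apply Mecke's formula to the grain nearest to $x_2$, drop the requirement that this grain misses $x_1+sB$, and use \eqref{coarea}. Without the condition $T_{x_1}>s$, the same computation gives an equality with $\bar F_B(t)$ in place of $\bar F^{(2)}$.

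\begin{proposition}\label{moments}
For Borel sets $C\subset\R^+$ and all $r$,
\begin{equation}\label{wq}
\int\BE w(z_r)^2\,\G(\d r)\lesssim S,\qquad \BE\,w(z_r)q^C(z_r)\lesssim(1+r^d)\,\G(C)\,S .
\end{equation}
Moreover, if $\theta\ge1$ and $U_j\subset\R^d$ are Borel sets with $|U_j|\le\theta j^d$, then
\begin{equation}\label{wU}
\BE\,w(z_r)\sum_j\int_{U_j}\I\{T_x\in I_j,\,R_x\in C\}\,\xi(x)\,\d x\lesssim\theta\,\G(C)\,S .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{wz}, Lemma \ref{holes}(ii) and Lemma \ref{levels}(i),
\[
\BE w(z_r)^2\lesssim\sum_{i,j}a_ia_j\pi_{ij}\bigl(p_j(r)+\e^{-cj}\bigr).
\]
Integration and \eqref{schur} give the first bound in \eqref{wq}. By \eqref{wz} and \eqref{mecke}, the left-hand side of \eqref{wU} is at most
\begin{equation}\label{common}
\gamma\,\G(C)\sum_{i,j}\int_{I_i}\int_{I_j}f(s)f(t)\int\!\!\int_{U_j}\bar F^{(2)}(x_2-x_1;s,t)\,\d x_2\,\mu_{s,r}(\d x_1)\,\d t\,\d s .
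\end{equation}
By Lemma \ref{holes}(ii) and \eqref{omega}, the innermost integral is $O(\theta\pi_{ij}p_j)$. So \eqref{wU} follows from \eqref{schur}.

Finally, take $U_j=t_jB^*+rB^d$, for which $|U_j|\lesssim j(1+r^d)$. Each of the two summands of $q^C$ contributes at most \eqref{common} to $\BE\,w(z_r)q^C(z_r)$. This proves the second bound in \eqref{wq}.
\end{proof}

\begin{theorem}\label{var}
Assume \eqref{A}, and let $\varphi$ be bounded and measurable. Then $[|\varphi|w,|\Delta^\varphi|]\lesssim\|\varphi\|_\infty^2S$ and
\[
\BE M_W(\varphi)^2\lesssim\|\varphi\|_\infty^2\,S\,|W|,\qquad
\frac{\BE M_{W_n}(\varphi)^2}{|W_n|}\to\sigma_M^2(\varphi):=[\varphi w,\Delta^\varphi].
\]
If $\G(\varphi)=0$, then $\sigma_M^2(\varphi)\ge\gamma\beta^2\G(\varphi^2)$.
\end{theorem}

\begin{proof}
We have $|\Delta^\varphi|\le\|\varphi\|_\infty(w+q^{\R^+})$, so the first bound follows from \eqref{wq} and \eqref{Rd}. The displayed claims then follow from \eqref{iso}, \eqref{bracket} and Lemma \ref{ergodic}.

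For the lower bound we use, as in \cite{HLPW}, the inequality $\var X\ge\int(\BE D_zX)^2\Lambda(\d z)$ for square integrable $X$ \cite[Theorem 4.2]{LP}. If $\G(\varphi)=0$, the second term in \eqref{Delta} has mean zero, by the equality noted after \eqref{mecke}. Thus $\BE D_zM_W(\varphi)=v_W(z)$ for the deterministic kernel $v(x,z):=\varphi(r)\BE w(x,z)$. By \eqref{wz}, $v(z_r)=\beta\varphi(r)$. Lemma \ref{ergodic} gives $\sigma_M^2(\varphi)\ge[v,v]=\gamma\beta^2\G(\varphi^2)$.
\end{proof}

\section{Asymptotic normality}\label{sec:normal}

The proof in \cite{HLPW} approximates $\eta$ by $m$-dependent fields, following \cite{HM99}. We instead combine the duality \eqref{dual} with Stein's characterization of the normal law, an idea due to \cite{PSTU}. Quantitative normal approximation of Kabanov--Skorohod integrals is developed in \cite{LMS}, and estimation errors are represented as such integrals in \cite{LM}. Here we ask for no rate, and Lemma \ref{ergodic} replaces all higher moments. The next lemma will also be used for the converse results.

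\begin{lemma}\label{stein}
Let $v,\zeta$ be kernels with $\BE\int|v(\o,z)|\,\Lambda(\d z)<\infty$ and $[|v|,|\zeta|]<\infty$. Put $Y_n:=\delta(v_{W_n})/\sqrt{|W_n|}$, and let $X_n$ be functions of $\Psi$ with $D_zX_n=\zeta_{W_n}(z)/\sqrt{|W_n|}$.

{\rm(i)} If $X_n=Y_n$ for all $n$, then $\BE X_n^2\to[v,\zeta]$, and $X_n$ converges in distribution to $N(0,[v,\zeta])$.

{\rm(ii)} If $[v,\zeta]>0$, then
\[
\limsup_{n\to\infty}\BE\frac1{1+X_n^2}\le\frac\pi2\cdot\frac{\sup_n(\BE Y_n^2)^{1/2}}{[v,\zeta]} .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be bounded with two bounded derivatives. We claim that
\begin{equation}\label{ibp}
\BE Y_n\psi(X_n)-[v,\zeta]\,\BE\psi'(X_n)\to0 .
\end{equation}
We have $|\psi(x+h)-\psi(x)-h\psi'(x)|\le c_\psi|h|\min(1,|h|)$. With $\zeta^*(z):=\int|\zeta(x,z)|\,\d x$, formula \eqref{dual} and stationarity give
\begin{align*}
&\Bigl|\BE Y_n\psi(X_n)-\BE\Bigl(\psi'(X_n)\,\frac1{|W_n|}\int v_{W_n}\zeta_{W_n}\,\d\Lambda\Bigr)\Bigr|\\
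&\qquad\le c_\psi\,\BE\int|v(\o,z)|\,\zeta^*(z)\min\bigl(1,\zeta^*(z)|W_n|^{-1/2}\bigr)\,\Lambda(\d z).
\end{align*}
The right-hand side tends to zero by dominated convergence, so \eqref{ibp} follows from Lemma \ref{ergodic}. The choice $\psi=\arctan$ proves (ii).

In case (i), the second moments converge by \eqref{iso} and Lemma \ref{ergodic}. Hence $(X_n)$ is tight and uniformly integrable. By \eqref{ibp} with $\psi(x)=\e^{{\rm i}\tau x}$, the characteristic function $\phi$ of any subsequential limit satisfies $\phi'(\tau)=-[v,\zeta]\tau\phi(\tau)$. This identifies the limit.
\end{proof}

We begin with the numerator of the estimator.

\begin{theorem}\label{num}
Assume \eqref{A} and $\BE R^{2d}<\infty$. Then, for every Borel set $C\subset\R^+$,
\begin{equation}\label{Xn}
\bigl(\eta_{W_n}(C)-\gamma\beta|W_n|\G(C)\bigr)/\sqrt{|W_n|}
\end{equation}
converges in distribution to a centred normal law.
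\end{theorem}

\begin{proof}
Let $s\in I_i$ and $t\in I_j$ with $i\le j$, and put $\kappa(u):=\Lambda(H(\o,s)\cap H(u,t))$. Then $\int\kappa(u)\,\d u=\gamma\BE|B_{s,R}||B_{t,R}|\lesssim j^2$ and
\[
0\le\bar F^{(2)}(u;s,t)-\bar F_B(s)\bar F_B(t)\le\bar F^{(2)}(u;s,t)\min(1,\kappa(u)).
\]
By Lemma \ref{holes}(ii) and \eqref{omega}, the integral of this expression over $u$ is at most a constant multiple of $\pi_{ij}(j^{1-d}+j^2\e^{-cj})\lesssim\pi_{ij}p_j$. By \eqref{schur}, the last term in \eqref{M} therefore has variance $O(S|W|)$. Together with Theorem \ref{var}, this gives
\begin{equation}\label{vareta}
\var\eta_W(C)\lesssim S|W| .
\end{equation}

Suppose first that $f$ has bounded support. Put $\phi_t(m):=\int_0^1\tau^m\e^{-\tau L(t)}\,\d\tau\le1$. Let $N$ be the number of grains of $\Psi$ in $H=H(x,t)$. Integration by parts gives
\[
\delta\bigl(\I_H\,\phi_t(N)\bigr)=N\phi_t(N-1)-L(t)\phi_t(N)=\bar F_B(t)-\I\{T_x>t\},
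\]
where $N\phi_t(N-1):=0$ for $N=0$. By \eqref{M}, it follows that $\eta_W(C)-\BE\eta_W(C)=\delta(v_W)$, where
\[
v(x,z):=\I_C(r)w(x,z)-\gamma\,\G(C)\int_0^\infty f(t)\,\I\{z\in H(x,t)\}\,\phi_t\bigl(\Psi(H(x,t))\bigr)\,\d t .
\]
Further, $D_z\eta_W(C)=\zeta_W(z)$, where
\begin{equation}\label{zeta}
\zeta(x,z):=\I_C(r)w(x,z)-\I\{d(x,z)<T_x,\,R_x\in C\}\,\xi(x).
\end{equation}
Both $\int|v(x,z_r)|\,\d x$ and $\BE\int|\zeta(x,z_r)|\,\d x$ are bounded by $\int f(t)(1+\gamma|B_{t,r}|)\,\d t$. The square of this bound is $\G$-integrable, so Lemma \ref{stein}(i) applies.

For general $f$, replace $f$ by $f\I_{(0,t_J]}$. By \eqref{vareta}, applied to $f\I_{(t_J,\infty)}$, this changes \eqref{Xn} by $O(\sqrt{S-S_J})$ in $L^2$, uniformly in $n$. Hence the limiting standard deviations converge as $J\to\infty$, and the assertion follows.
\end{proof}

The functional limit theorem needs a maximal inequality. The process $s\mapsto M_W([0,s])$ is an anticipating integral, since the weight of a grain depends on grains of all sizes. We use a variant of the pathwise Doob inequality of \cite{ABPST} and control the resulting sum by duality. For an open interval $U\subset\R^+$, put $M_W^*(U):=\sup_{s\in U}|M_W(U\cap[0,s])|$.

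\begin{lemma}\label{doob}
Assume \eqref{A}. For every $\theta>0$,
\[
\BE\bigl(M_W^*(U)-\theta\bigr)_+^2\le4\,\BE\bigl(|M_W(U)|-\theta\bigr)_+^2+8|W|\,[\I_Uw,q^U].
\]
\end{lemma}

\begin{proof}
Split $U$ into consecutive intervals $U_1,\dots,U_l$. Put $m_0:=0$, $m_i:=M_W(U_1\cup\dots\cup U_i)$ and $A_i:=(\max_{j\le i}m_j-\theta)_+$. If $A_i>A_{i-1}$, then $m_i-\theta=A_i$. Summation by parts thus gives
\[
A_l(m_l-\theta)=\sum_{i=1}^lA_{i-1}M_W(U_i)+\sum_{i=1}^lA_i(A_i-A_{i-1}).
\]
The last sum is at least $A_l^2/2$, and the left-hand side is at most $A_l^2/4+(m_l-\theta)_+^2$. Therefore
\[
A_l^2\le4\bigl(M_W(U)-\theta\bigr)_+^2-4\sum_{i=1}^lA_{i-1}M_W(U_i).
\]
If $z$ has radius in $U_i$, the first term in \eqref{Delta} does not contribute to $D_zm_j$ for $j<i$. Hence $|D_zA_{i-1}|\le q^U(z)$. Apply \eqref{dual} to truncations of the square integrable variable $A_{i-1}$ to get
\[
|\BE A_{i-1}M_W(U_i)|\le|W|\,[\I_{U_i}w,q^U].
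\]
Now sum over $i$ and add the corresponding inequality for $-M_W$. Refining the partition, we obtain the assertion from right continuity and monotone convergence.
\end{proof}

\begin{theorem}\label{clt}
Assume \eqref{A}. Then, jointly for any finite family of Borel sets $C\subset\R^+$,
\[
\sqrt{|W_n|}\bigl(\widehat\G_n(C)-\G(C)\bigr)\stackrel{\rm d}{\longrightarrow}N\bigl(0,\sigma_\G^2(C)\bigr),
\]
where
\[
\frac{\G(C)(1-\G(C))}{\gamma}\le\sigma_\G^2(C):=\frac{\sigma_M^2(\I_C-\G(C))}{\gamma^2\beta^2}<\infty .
\]
Moreover, the processes $\sqrt{|W_n|}\bigl(\widehat\G_n([0,s])-\G([0,s])\bigr)$, $s\ge0$, converge weakly in $\ell^\infty(\R^+)$ to a tight centred Gaussian process.
\end{theorem}

\begin{proof}
By Theorem \ref{var} and Lemma \ref{stein}(i), $M_{W_n}(\varphi)/\sqrt{|W_n|}$ converges to $N(0,\sigma_M^2(\varphi))$ for every bounded measurable $\varphi$, and the second moments converge. Since $M_W$ is linear, the convergence is joint. The first assertion follows from \eqref{ratio}, Lemma \ref{ergodic} and Slutsky's theorem. The bounds on $\sigma_\G^2(C)$ come from Theorem \ref{var}.

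By \eqref{ratio}, the second assertion follows once $s\mapsto M_{W_n}([0,s])/\sqrt{|W_n|}$ is shown to be asymptotically tight. We use the criterion in \cite[Theorem 18.14]{vdV}. It asks, for each $\eps>0$, for finite partitions of $\R^+$ such that the probability of an oscillation larger than $4\eps$ on some part has arbitrarily small upper limit.

By \eqref{Rd} and \eqref{wq}, the measure $\mathbb Q(\d r):=(1+r^d+\BE w(z_r)^2)\,\G(\d r)$ is finite. Allowing constants to depend on $f$, we also get from \eqref{wq} that
\[
[\I_Uw,q^U]\lesssim\mathbb Q(U)^2,\qquad \sigma_M^2(\I_U)\lesssim\mathbb Q(U).
\]
Let $N_U$ have law $N(0,\sigma_M^2(\I_U))$. Convergence in distribution together with convergence of second moments gives
\[
\BE\bigl(|M_{W_n}(U)|/\sqrt{|W_n|}-\eps\bigr)_+^2\to\BE(|N_U|-\eps)_+^2\le\eps^{-2}\BE N_U^4\lesssim\eps^{-2}\mathbb Q(U)^2 .
\]
For $\eps\le1$, Lemma \ref{doob} and Markov's inequality now yield
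\[
\limsup_{n\to\infty}\BP\bigl(M^*_{W_n}(U)>2\eps\sqrt{|W_n|}\bigr)\lesssim\eps^{-4}\mathbb Q(U)^2 .
\]
Given $\eps'>0$, partition $\R^+$ into finitely many singletons and open intervals $U$ with $\mathbb Q(U)\le\eps'$. The above bounds add up to $O(\eps^{-4}\eps')$. As $\eps'$ is arbitrary, the criterion is satisfied.
\end{proof}

\begin{remark}\rm
No rate of convergence holds in this generality. With probability at least $1-\exp\{-\gamma|B^d|\,\BE(R-\operatorname{diam}W_n)_+^d\}$, a single grain covers $W_n$, and then $\widehat\G_n(C)=0$. Under \eqref{Rd}, the mass of this atom can tend to zero arbitrarily slowly.
\end{remark}

\section{Necessity of the assumptions}\label{sec:nec}

An infinite variance does not by itself exclude a normal limit. To show divergence in probability we use Lemma \ref{stein}(ii), which is an inequality of Cram\'er--Rao type, with suitable test kernels $v$. The difficulty is that a new grain takes weight away from its neighbours, which might offset the weight it gains. We first show that, near a large hole, this loss hardly depends on the radius of the new grain.

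Let $\rho>0$, and let $\vartheta:\R^+\to[-1,1]$ be measurable with $\G(\vartheta)=0$. Constants may now also depend on $\rho$. Put $\ell_j:=2c_Bt_{2j}+2\rho\lesssim j$ and
\begin{align*}
\alpha(u;s,t)&:=\int\vartheta(r)\,\mu_{s,r}\{x:d_B(x+u,rB^d)<t\}\,\G(\d r),\\
\alpha_{ij}&:=\sup_{s\in I_j,\,t\in I_i}\ j^{d-1}\int_{\|u\|\le\ell_j}\omega_j(u)\,|\alpha(u;s,t)|\,\d u .
\end{align*}

\begin{lemma}\label{cancel}
The numbers $\alpha_{ij}$ are bounded, and $\alpha_{j+l,j}\to0$ as $j\to\infty$ for every fixed integer $l$.
\end{lemma}

\begin{proof}
Boundedness follows from $|\alpha|\le1$ and \eqref{omega}. Take any $s=s(j)\in I_j$ and $t=t(j)\in I_{j+l}$. Passing to a subsequence, we may assume that $(t-s)/\eps_j\to\tau\in\R$. The map $u\mapsto u_j:=(\eps_ju',u''/j)$ has Jacobian $j^{1-d}$, and $\|u_j\|_j=\|u\|_\infty$. By \eqref{omega} and dominated convergence, it suffices to show that $\alpha(u_j;s,t)\to0$ for almost every $u$.

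Let $P,Y$ be as in Lemma \ref{levels}(iii), and write $\nu:=\nu(P)$. By Fubini's theorem, almost every $u$ satisfies $\langle u'-\tau P,\nu\rangle\neq0$ almost surely. Fix such a $u$ and a radius $r$, and consider the point
\[
x_j:=(sP+\varrho(Y)\nu,\,Y)+u_j .
\]
Almost surely, $\varrho_j:=\varrho(Y+u''/j)$ is defined for large $j$, and $\varrho_j-\varrho(Y)=o(\eps_j)$, because $1/j=o(\eps_j)$. Thus
\[
x_j'=tP_j+\varrho_j\nu,\qquad P_j=P+\frac{\eps_j}t\bigl(u'-\tau P+o(1)\bigr),
\]
where $\eps_j/t\to0$.

If $\langle u'-\tau P,\nu\rangle>0$, then eventually $\langle x_j',\nu\rangle>t\,h(B^*,\nu)+\varrho_j$, and hence $d_B(x_j,rB^d)>t$. If $\langle u'-\tau P,\nu\rangle<0$, then eventually $P_j$ is an interior point of $B^*$ in $\R^k$, since $\nu$ is the only normal at $P$. In this case $d_B(x_j,rB^d)<t$. Lemma \ref{levels}(iii) now gives
\[
\mu_{s,r}\{x:d_B(x+u_j,rB^d)<t\}\to\BP\bigl(\langle u'-\tau P,\nu\rangle<0\bigr).
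\]
The limit does not depend on $r$, and $\G(\vartheta)=0$. Hence $\alpha(u_j;s,t)\to0$.
\end{proof}

\begin{theorem}\label{nec}
Suppose that \eqref{A} fails, and let $C\subset\R^+$ be a Borel set with $0<\G(C)<1$. Then
\[
\sqrt{|W_n|}\,\bigl|\widehat\G_n(C)-\G(C)\bigr|\to\infty\quad\text{in probability}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{discrete}, $S_J\to\infty$. Put $\varphi:=\I_C-\G(C)$ and $X_n:=M_{W_n}(\varphi)/\sqrt{|W_n|}$. By \eqref{ratio} and Lemma \ref{ergodic}, it suffices to prove that $\BE(1+X_n^2)^{-1}\to0$. Since $\G(\varphi)=0$, we have
\[
\Delta^\varphi=\varphi w-\zeta^-,\qquad \zeta^-(x,z):=\I\{d(x,z)<T_x\}\,\varphi(R_x)\,\xi(x).
\]
Choose $\rho$ so that $C\cap[0,\rho]$ and $[0,\rho]\setminus C$ both have positive $\G$-measure, and put
\[
\vartheta(r):=\I\{r\le\rho\}\Bigl(\I_C(r)-\frac{\G(C\cap[0,\rho])}{\G([0,\rho])}\Bigr).
\]
Then $\G(\vartheta)=0$ and $\vartheta\varphi\gtrsim\I_{[0,\rho]}$. In this proof constants may depend on $C$ and $\rho$, but never on the integer $J$ introduced below.

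\medskip
\noindent{\em Step 1: a cut-off.} For integers $j\ge N\ge2$, let
\[
\chi_j(x):=\I\{T_{x_1}\le t_{j+N}\text{ for all }x_1\in B(x,\ell_j)\}.
\]
Tile $\R^d$ by lattice translates $x_l+Q_{j+N}$. Since $j+N\le2j$, only $O(j^{2d})$ of them meet $B(\o,\ell_j)$. If $\chi_j(\o)=0$, then for one of these tiles $\Psi$ has no point in $\bigcap_{x\in x_l+Q_{j+N}}H(x,t_{j+N})$. For $s\in I_j$, both parts of Lemma \ref{holes} and \eqref{omega} give
\[
\BP(T_\o>s,\,\chi_j(\o)=0)\lesssim\sum_l\bar F^{(2)}(x_l;s,t_{j+N})\lesssim\e^{-j-N/2}\bigl(1+j^{2d}\e^{-cj}\bigr)\lesssim\e^{-j-N/2},
\]
with constants independent of $N$. By Lemma \ref{holes}(i), we can therefore fix $N$ so large that
\begin{equation}\label{lower}
\BE\,\chi_j(\o)\I\{T_\o>s,\,T_u>t\}\gtrsim\e^{-j},\qquad j\ge N,\ s,t\in I_j,\ u\in Q_j .
\end{equation}
For $J\ge N$, define the test kernel
\[
v(x,z):=\vartheta(r)\,w(x,z)\sum_{j=N}^J\I\{d(x,z)\in I_j\}\,\chi_j(x).
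\]
Clearly $\BE\int|v(\o,z)|\,\Lambda(\d z)\le\gamma\beta$.

\medskip
\noindent{\em Step 2: integrability.} Suppose that $r\le\rho$, $d(x,z)\in I_j$ and $\chi_j(x)=1$. We claim that
\begin{equation}\label{local}
d(x_1,z)<T_{x_1}\quad\Longrightarrow\quad T_{x_1}\le t_{j+N}\ \text{ and }\ \|x_1-x\|\le\ell_j .
\end{equation}
The grain $z$ lies in $B(x,c_Bt_j+2\rho)$. Assume that $T_{x_1}>t:=\max(d(x_1,z),t_{j+N})$. Then $x_1+tB$ misses $Z$ and contains a point of the grain $z$. Shrinking $x_1+tB$ about this point gives a set $x_2+t_{j+N}B$ with the same two properties. Thus $T_{x_2}>t_{j+N}$ and $\|x_2-x\|\le\ell_j$, which contradicts $\chi_j(x)=1$. Hence $d(x_1,z)<T_{x_1}\le t_{j+N}$, and this also gives $\|x_1-x\|\le\ell_j$.

By \eqref{local}, the value of $[|v|,|\varphi|w+|\zeta^-|]$ does not change if $f$ is replaced by $f\I_{(0,t_{J+N}]}$. It is therefore finite, by \eqref{wq}.

\medskip
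\noindent{\em Step 3: the weight gained.} The integrand of $[v,\varphi w]$ is non-negative. Expand both factors as in \eqref{wz}, and keep only those pairs of points whose distances to the grain lie in the same $I_j$ and whose difference lies in $Q_j$. By \eqref{lower} and Lemma \ref{levels}(ii),
\begin{equation}\label{gain}
[v,\varphi w]\gtrsim\sum_{j=N}^J\e^{-j}a_j^2\int_{[0,\rho]}p_j(r)\,\G(\d r)\gtrsim S_J-S_{N-1}.
\end{equation}
For the last inequality, note that $p_j(\cdot)$ is non-increasing, so the integral is at least $\G([0,\rho])\,p_j$.

\medskip
\noindent{\em Step 4: the weight lost.} In $[v,\zeta^-]=\BE\iint v(\o,z)\zeta^-(u,z)\,\d u\,\Lambda(\d z)$ we integrate over $z$ first. By \eqref{coarea} and \eqref{local},
\[
[v,\zeta^-]=\gamma\sum_{j=N}^J\int_{I_j}f(s)\int_{\|u\|\le\ell_j}\BE\bigl(\chi_j(\o)\I\{T_\o>s\}\varphi(R_u)\xi(u)\,\alpha(u;s,T_u)\bigr)\,\d u\,\d s .
\]
Here $\chi_j(\o)=1$ forces $T_u\le t_{j+N}$. So \eqref{mecke}, Lemma \ref{holes}(ii) and \eqref{schur} give
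\[
|[v,\zeta^-]|\lesssim\sum_{i,j\le J+N}a_ia_j\pi_{ij}\,j^{1-d}\alpha_{ij}\lesssim\sum_{i,j\le J+N}(b_i^2+b_j^2)\,\e^{-|i-j|/9}\alpha_{ij}.
\]
By Lemma \ref{cancel} and dominated convergence, the row sums and the column sums of the matrix $(\e^{-|i-j|/9}\alpha_{ij})$ tend to zero. Since $S_J\to\infty$, we obtain
\begin{equation}\label{loss}
[v,\zeta^-]=o(S_{J+N})\qquad\text{as }J\to\infty .
\end{equation}

\medskip
\noindent{\em Step 5: the variance of the test variable.} By \eqref{coarea} and $\G(\vartheta)=0$, we have $\int v(x,z)\,\Lambda(\d z)=0$. Hence
\[
\delta(v_W)=\int_W\vartheta(R_x)\,\xi(x)\sum_{j=N}^J\I\{T_x\in I_j\}\,\chi_j^-(x)\,\d x ,
\]
where $\chi_j^-(x)$ is the value of $\chi_j(x)$ after the grain nearest to $x$ has been deleted. In this step we may replace $f$ by $f\I_{(0,t_J]}$, as this does not change $v$.

Add a grain $z=(y,r)$ with $r\le\rho$. If $\|x-y\|>2\ell_j$, it meets none of the sets $x_1+t_{j+N}B$ with $x_1\in B(x,\ell_j)$. It then affects neither the nearest grain of a point $x$ with $T_x\in I_j$, nor $\chi_j^-(x)$. Distinguishing whether or not $z$ becomes the grain nearest to $x$, we get
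\[
|D_z\delta(v_W)|\le w(z)+\sum_{j=N}^J\int_{B(y,2\ell_j)}\I\{T_x\in I_j\}\,\xi(x)\,\d x .
\]
Now \eqref{iso}, stationarity and Proposition \ref{moments}, with $U_j=B(\o,2\ell_j)$, give
\begin{equation}\label{testvar}
\BE\,\delta(v_W)^2\lesssim S_J|W| .
\end{equation}

\medskip
\noindent{\em Step 6: conclusion.} By \eqref{beta}, $a_j\lesssim\beta\e^j$, and hence $S_J\lesssim\beta^2\e^J$. Consequently $S_{J+N}\le\e^{2N}S_J$ for infinitely many $J$. For all sufficiently large such $J$, \eqref{gain} and \eqref{loss} give $[v,\Delta^\varphi]\gtrsim S_J$. Lemma \ref{stein}(ii) and \eqref{testvar} then yield
\[
\limsup_{n\to\infty}\BE\frac1{1+X_n^2}\lesssim S_J^{-1/2}.
\]
Letting $J\to\infty$ through these values completes the proof.
\end{proof}

For the numerator, the moment assumption in \eqref{old} cannot be weakened.

\begin{theorem}\label{numnec}
Suppose that $\G$ is not a point mass. If the sequence \eqref{Xn} is tight for every Borel set $C\subset\R^+$, then \eqref{A} holds and $\BE R^{2d}<\infty$.
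\end{theorem}

\begin{proof}
Choose $C$ with $0<\G(C)<1$. By assumption, $\eta_{W_n}(\I_C-\G(C))/\sqrt{|W_n|}$ is tight. So \eqref{A} follows from \eqref{ratio}, Lemma \ref{ergodic} and Theorem \ref{nec}. In particular, $(b_j)$ is bounded and $\sum_jja_j\e^{-j}<\infty$.

Now let $X_n$ and $\zeta$ be given by \eqref{Xn} and \eqref{zeta} with $C=\R^+$. Then
\[
\BE\,\zeta(z_r)=\beta-\gamma\int_0^\infty f(t)\bar F_B(t)|B_{t,r}|\,\d t\le\beta\bigl(1-\gamma|B^d|r^d\bigr).
\]
The integral is finite and locally bounded in $r$, by the convergence of the above series. For $\rho>0$, take the deterministic kernel $v(x,z):=-r^d\,\I\{r\le\rho,\ x-y\in[0,1]^d\}$, and put $m_\rho:=\BE R^{2d}\I\{R\le\rho\}$. Then $[|v|,|\zeta|]<\infty$ and
\[
\BE\,\delta(v_W)^2\le\gamma m_\rho|W|,\qquad [v,\zeta]\ge\gamma\beta\bigl(\gamma|B^d|m_\rho-\BE R^d\bigr).
\]
If $m_\rho\to\infty$ as $\rho\to\infty$, Lemma \ref{stein}(ii) shows that $|X_n|\to\infty$ in probability. This contradicts tightness.
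\end{proof}

\section{The planar case}\label{sec:planar}

Lemma \ref{discrete} makes \eqref{A} easy to check. In any dimension we have $\sum_jb_j\lesssim\int f\bar F_B^{1/2}\,\d t$, which gives the sufficient condition stated in the introduction. It covers every $f$ admitted in \eqref{old} and every $f$ of at most polynomial growth, for instance the constant weight. To locate the threshold, consider
\[
f_a(t):=(1+t)^a\,\bar F_B(t)^{-1/2},\qquad a\in\R .
\]
All these weights satisfy \eqref{beta}, and $b_j^2\asymp j^{2(a+1)/k-2}p_j$. We now take $d=2$.

If $B$ is the unit disc, or any other gauge body with interior points, then \eqref{A} reads
\[
\int_0^\infty\Bigl(\int_0^tf(s)\,\d s\Bigr)^2\,\frac{\bar F_B(t)}{1+t}\,\d t<\infty .
\]
For $f=f_a$ and $0<\G(C)<1$, the estimator $\widehat\G_n(C)$ is thus asymptotically normal exactly when $a<1$.

If $B$ is a unit segment, then $\bar F_B(t)$ is proportional to $\e^{-2\gamma t\BE R}$, and \eqref{A} reads
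\[
\int_0^\infty\Bigl(\int_0^tf(s)\,\d s\Bigr)^2\,\BE\Bigl(\frac1{1+tR}\Bigr)\,\e^{-2\gamma t\BE R}\,\d t<\infty .
\]
If $\BE R^{-1}<\infty$, the weight $f_a$ satisfies this exactly when $a<0$. If instead $\G([0,r])\asymp r^\theta$ as $r\to0$, where $0<\theta<1$, the condition becomes $a<(\theta-1)/2$. For a linear gauge body, the threshold therefore depends on the frequency of very small grains.

\end{document}
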